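\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Exact nucleation barriers and critical shapes of\\ stepped strained islands in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nucleation barriers of strained epitaxial islands are usually computed within a chosen family of shapes, which gives only an upper bound. This article determines the barrier over all three-dimensional shapes and all growth paths, in the isotropic small-slope theory of stepped surfaces, for islands whose slope does not exceed that of a preferred side wall. No symmetry, convexity or connectedness is assumed. A necessary and sufficient condition for nucleation without a barrier is obtained. When there is a barrier, its height is given by an explicit formula and the critical nucleus is unique. The nucleus is a circular cone if strain has made the side-wall energy negative, and a truncated cone if that energy is positive. On a wetting layer the radius of the flat top is about $0.435$ times that of the base. The proof rests on a sharp inequality for the elastic interaction of two steps of arbitrary shape. For the surface energy of Shenoy and Freund with negative step formation energy, the formula is also shown to be asymptotically exact, with no restriction on slope, near the point where the barrier disappears.
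\end{abstract}

\section{Introduction}

A film grown on a lattice-mismatched substrate can lower its elastic energy by gathering into islands. The gain is proportional to island volume, while the change in surface energy is proportional to area. If the new surface is costly, the film must therefore cross an energy barrier. This barrier is the least, over all growth paths, of the greatest energy met along the path.

Tersoff and LeGoues (1994) calculated a barrier for faceted pyramids. Sutter and Lagally (2000) and Tromp et al.\ (2000) then observed SiGe islands that form without one. Shenoy and Freund (2002) explained this through the dependence of step energy on strain. They showed that a triangular island in plane strain has no barrier when the step formation energy is negative, and that its sides tend to a natural orientation. Atomistic support and three-dimensional simulations were provided by Shenoy et al.\ (2002) and Ramasubramaniam and Shenoy (2004). Related treatments include stepped nuclei (Chen et al.\ 1997), stacks of circular layers (Xiang 2008), shape transitions (Daruka et al.\ 1999, Tersoff et al.\ 2002) and axisymmetric equilibria (Shanahan and Spencer 2002). A calculation with prescribed shape or symmetry can exhibit a path, but it cannot exclude a cheaper one. This matters because elasticity does favor elongated islands in some circumstances (Tersoff and Tromp 1993).

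Rigorous results over all profiles, in related models, include energy scaling laws and critical volumes (Goldman and Zwicknagl 2014, Bella et al.\ 2015), the shape of small faceted islands in two dimensions (Fonseca et al.\ 2014), and scaling laws for vicinal surfaces (Fan et al.\ 2021). We know of no earlier determination of the three-dimensional barrier over all shapes. The usual method fails here, because circular rearrangement of the steps reduces both the surface energy and the elastic relaxation. The same difficulty arises for a single closed curve. There, Muratov and Simon (2019) found regimes in which discs are optimal, and Frank and Ivanisvili (2026) and Lin et al.\ (2026) proved that the disc has the largest fractional perimeter for its length. An island involves a whole family of interacting curves, whose number, lengths and separations are all free.

We first recall the surface energy of Shenoy and Freund. Measured from that of the flat film, the energy per unit projected area of a vicinal surface of small slope $m\ge0$ is
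\begin{equation}\label{SF}
W(m)=\beta m+\beta_2m^2+\beta_3m^3,\qquad \beta=\beta_1+\tilde\beta_1\epsilon^0 .
\end{equation}
Here $\beta$ is the step formation energy per unit height at mismatch strain $\epsilon^0$, $\beta_2$ arises from surface stress, and $\beta_3>0$ describes step repulsion. When $\beta<0$, the function $W$ has a negative minimum at the natural slope.

The article is arranged as follows. Sec.~2 sets out the energy and the results. In Sec.~3 the interaction between a step and its inner parallel is bounded by a counting argument. This bound is used in Sec.~4 to compare an arbitrary step with a circular one. The barrier is derived in Sec.~5, and the restriction on slope is removed in Sec.~6. A summary is given in Sec.~7. Appendix~A collects the properties of circular steps, and Appendix~B locates the optimal truncation.

\section{Energy of a strained island with a stepped surface}

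An island is described by a height $h\ge0$ on the plane, which is Lipschitz and has compact support. Film and substrate have the same isotropic elastic constants $E$ and $\nu$. The mismatch stress $\sigma$ is equibiaxial, and step energy does not depend on step direction. The steps exert a surface force $\sigma\nabla h$, and the half-space Green's function gives the energy
\begin{equation}\label{energy}
\En(h)=X(h)-\kappa Q(h),\qquad \kappa=\frac{(1-\nu^2)\sigma^2}{E},
\end{equation}
where
\begin{equation}\label{XQ}
X(h)=\int_{\{h>0\}}\big[w+W(|\nabla h|)\big]dx,\qquad
Q(h)=\frac12\iint J(x-y)\,[h(x)-h(y)]^2dx\,dy ,
\end{equation}
and $J(z)=1/(2\pi|z|^3)$. Thus $Q$ is the squared $H^{1/2}$ seminorm, with Fourier symbol $|\xi|$. The constant $w$ is the cost per unit area of covering the substrate with flat film. It vanishes for an island on a wetting layer. As in the island energy of Shenoy and Freund (2002, Appendix~B), the nonlocal edge contributions of the force dipoles are omitted.

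Until Sec.~6 we require $|\nabla h|\le\theta$, where $\theta$ is the slope of the preferred side wall. We write $\gamma=W(\theta)$ and assume that $W$ is continuous, with
\begin{equation}\label{H}
W(0)=0,\qquad W(m)\ge\min\{\gamma,\ \gamma m/\theta\}\quad\text{for }0\le m\le\theta .
\end{equation}
For $\gamma<0$ this says that $\theta$ is the orientation of least energy. It holds for (\ref{SF}) when $\beta<0$ and $\theta$ is the natural slope. For $\gamma>0$ it says that the side wall is the cheapest way to gain height. It holds for a facet that is stable against breaking up into separate steps, and for steps of constant energy with a minimum spacing.

A truncated cone with base radius $b$ and top radius $kb$, where $0\le k<1$, has the profile $h=\theta\min\{(b-|x|)_+,(1-k)b\}$. For this shape
\begin{equation}\label{trunc}
X=\pi b^2\Gamma(k),\qquad \Gamma(k)=w+\gamma(1-k^2),\qquad Q=\theta^2b^3Q_1(k).
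\end{equation}
Let $\bK$ and $\bE$ be the complete elliptic integrals, regarded as functions of the modulus, and let $G$ be Catalan's constant. Appendix~A gives
\begin{equation}\label{Q1}
Q_1(k)=2\pi\int_k^1s^2L(s)\,ds,\qquad L(k)=\frac4\pi\int_k^1\frac{\bK(s)-\bE(s)}{s^3}\,ds,\qquad Q_1(0)=\frac43(2G-1).
\end{equation}

A \emph{growth path} is a family of profiles that starts at $h=0$, ends at a profile with $\En<0$, and along which $X$ varies continuously. The \emph{barrier} $\En_*$ is the infimum, over growth paths, of the supremum of $\En$ along the path.

\begin{theorem}\label{T1}
Assume (\ref{H}). If $w<0$ or $w+\gamma\le0$, then $\En_*=0$. Otherwise $\Gamma(k)^3/Q_1(k)^2$ has a unique minimum point $k_*$ in $[0,1)$, and $k_*=0$ exactly when $\gamma\le0$. In this case every nonzero profile satisfies
\begin{equation}\label{main}
Q(h)\le\theta^2Q_1(k_*)\left(\frac{X(h)}{\pi\Gamma(k_*)}\right)^{3/2},
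\end{equation}
with equality only for the truncated cones of ratio $k_*$, with any center and size. The barrier is
\begin{equation}\label{barrier}
\En_*=\frac{4\pi^3}{27\kappa^2\theta^4}\,\frac{\Gamma(k_*)^3}{Q_1(k_*)^2}.
\end{equation}
Every path that attains it passes through such a cone with base radius $b_*=2\pi\Gamma(k_*)/[3\kappa\theta^2Q_1(k_*)]$.
\end{theorem}

Several consequences can be noted before turning to the proof.
\begin{enumerate}
\item For $w=0$, there is no barrier if and only if $\gamma\le0$. Thus the sufficient condition found by Shenoy and Freund for triangles becomes a complete criterion in three dimensions.

\item For $w=0$ and $\gamma>0$, the series of Appendix~B give
\[
k_*\approx0.435,\qquad \En_*\approx3.38\,\frac{\gamma^3}{\kappa^2\theta^4},\qquad b_*\approx2.00\,\frac{\gamma}{\kappa\theta^2}.
\]
A pointed cone gives $3.73$ in place of $3.38$. Ridges, rings, cratered mounds and clusters of islands all do worse than the truncated cone.

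\item If (\ref{SF}) has $\beta>0$ and $\beta_2\ge0$, then (\ref{H}) fails. For $w\ge0$ the barrier under the slope bound still lies between the values of (\ref{barrier}) at $\gamma=\beta\theta$ and at $\gamma=W(\theta)$. The lower bound follows from $W(m)\ge\beta m$, and the upper bound from growing a truncated cone.

\item For $w=0$ and $W(m)=m$, (\ref{main}) is a sharp form of the interpolation inequality $Q(h)\le C\|\nabla h\|_1^{3/2}\|\nabla h\|_\infty^{1/2}$ for nonnegative functions on the plane. It is a planar counterpart of the problem of the coil with greatest inductance for a given length of wire, in which circular turns are usually assumed (Maxwell 1873, Rikhter and Fogler 2020).
\end{enumerate}

\section{Interaction of a step with its inner parallel}

The elastic energy is a sum of interactions between layers. Put $A_t=\{h>t\}$ and $I(A,B)=\int_A\int_BJ(x-y)\,dy\,dx$. Writing $[h(x)-h(y)]_+^2$ as a double integral over levels gives
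\begin{equation}\label{layers}
Q(h)=2\iint_{0<s<t}I(A_t,A_s^c)\,ds\,dt .
\end{equation}
If $|\nabla h|\le1$, the sets $A_t$ and $A_s^c$ are at least a distance $t-s$ apart.

For concentric circular steps of radii $R$ and $R+\delta$, denote the interaction by
\[
f(R)=f_\delta(R)=I\big(\{|x|<R\},\{|y|>R+\delta\}\big).
\]
It is shown in Appendix~A that $f$ is smooth on $[0,\infty)$, that $f(0)=f'(0)=0$, that $f''$ is positive and decreasing, and that
\begin{equation}\label{fprops}
f''(R)\le\frac{2\pi}{2R+\delta},\qquad
f'(R)-Rf''(R)\le\frac{f(R)}R,\qquad
2\log\Big(1+\frac R\delta\Big)\le\frac{f(R)}R .
\end{equation}
The purpose of this section is to obtain the following bound for a step of any shape.

\begin{lemma}\label{L1}
Let $\Omega$ be a bounded open set, $d(x)$ the distance to its complement, $\rho=\max d$, and $\Omega_\delta=\{d\ge\delta\}$ with $\delta>0$. Then
\begin{equation}\label{parallel}
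\int_{\Omega_\delta}\int_{\{y\notin\Omega\ \mathrm{or}\ |x-y|>2\rho\}}J(x-y)\,dy\,dx\le\frac1{2\pi}\int_{\Omega_\delta}f''(d(x)-\delta)\,dx .
\end{equation}
\end{lemma}

Equality holds for a disc, since $\int_0^Rf''(r)(R-r)\,dr=f(R)$. The proof counts the pairs $(x,y)$ that no inscribed disc can cover. The use of Euler characteristics to do inclusion and exclusion for unions of discs is due to Naiman and Wynn (1992) and Edelsbrunner (1995).

\subsection{Counting on a Voronoi diagram}

Let $0<\varepsilon<\delta$, and let $\mathcal P$ be a maximal $\varepsilon$-separated subset of $\Omega^c$. The distance $D$ to $\mathcal P$ satisfies $d\le D\le d+\varepsilon$. The Voronoi cells of $\mathcal P$ are bounded convex polygons, and their edges form a locally finite graph $\mathcal V$. Only finitely many edges meet $\{D\ge\delta\}$. Define
\[
C(x)=\{c:\ |c-x|+\delta\le D(c)\},\qquad C'(y)=\{c:\ |c-y|\le D(c)\}.
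\]
For each $a\in\mathcal P$, the condition $|c-x|+\delta\le|c-a|$ can be written as
\[
2\delta|c-x|\le|c-a|^2-|c-x|^2-\delta^2 .
\]
The left side is convex in $c$ and the right side is affine. Hence $C(x)$ is convex, and so is $C'(y)$. The set $C(x)$ is compact, avoids $\mathcal P$, and is nonempty exactly when $D(x)\ge\delta$.

In each cell, project radially from the site onto the cell boundary. This is a continuous retraction of $\mathbb R^2\setminus\mathcal P$ onto $\mathcal V$. It increases $D$ by exactly the distance moved, so it maps each of the convex sets $C(x)$ and $C(x)\cap C'(y)$ into itself. When such a set is nonempty, its intersection with $\mathcal V$ is a retract of it, and so has Euler characteristic $\chi=1$. It follows that
\begin{equation}\label{N}
N(x,y)=\chi\big(C(x)\cap\mathcal V\big)-\chi\big(C(x)\cap C'(y)\cap\mathcal V\big)
\end{equation}
equals $1$ if $D(x)\ge\delta$ and $C(x)\cap C'(y)=\emptyset$, and equals $0$ otherwise.

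Orient the edges, and let $i(v)$ be the number that end at the vertex $v$. For a compact convex set $C$, put $n_e(C)=1$ if $C$ meets the closed edge $e$ but not its initial point, and $n_e(C)=0$ otherwise. Each edge meets $C$ in an interval, and joining these intervals at the vertices gives
\begin{equation}\label{euler}
\chi(C\cap\mathcal V)=\sum_v[1-i(v)]\,\one_C(v)+\sum_en_e(C).
\end{equation}

\subsection{Contributions of vertices and edges}

We insert (\ref{euler}) into (\ref{N}) and integrate against $J(x-y)$. Put $\psi(r)=f(r-\delta)$ for $r\ge\delta$, and $\psi(r)=0$ for $r<\delta$. A vertex contributes $[1-i(v)]\psi(D(v))$.

Parametrize an edge by $c(\lambda)$, starting at $\lambda=0$, and put $r(\lambda)=D(c(\lambda))$. This function is smooth. Let $\lambda_x$ and $\lambda_y$ be the first parameter values at which $c(\lambda)$ lies in $C(x)$ and in $C'(y)$, when these exist. The pairs with $\lambda_x=\lambda_y>0$ form a null set. For all other pairs,
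\begin{equation}\label{entry}
n_e(C(x))-n_e(C(x)\cap C'(y))=\one\{\lambda_x>0,\ c(\lambda_x)\notin C'(y)\}-\one\{\lambda_y>0,\ c(\lambda_y)\in C(x)\}.
\end{equation}
Both terms are supported where $|x-y|\ge\delta$, and both are integrable against $J$.

A point with $\lambda_x>0$ has the form $x=c+(r-\delta)n$, with $|n|=1$, at $\lambda=\lambda_x$. The values of $\lambda$ for which $c(\lambda)\in C(x)$ form an interval, so the moving disc reaches $x$ only once. By the area formula, these points correspond one to one, up to null sets, to the pairs $(\lambda,n)$ with $r>\delta$ and $\dot r+\dot c\cdot n>0$. The area element is $(r-\delta)(\dot r+\dot c\cdot n)\,d\lambda\,dn$. The same holds for $y$, with $r$ in place of $r-\delta$.

Put $\alpha(\lambda)=\int_{|n|=1}(\dot r+\dot c\cdot n)_+dn$. The edge contributes
\[
\int_{r>\delta}\alpha(\lambda)\left[(r-\delta)\int_{|y|>r}J\big((r-\delta)n-y\big)dy-r\int_{|x|<r-\delta}J(x-rn)\,dx\right]d\lambda .
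\]
The bracket does not depend on $n$. Differentiating the double integral that defines $\psi$ shows that it equals $\psi'(r)/2\pi$. Therefore
\begin{equation}\label{Phi}
\iint NJ\,dx\,dy=\Phi[\psi],\qquad
\Phi[\psi]=\sum_v[1-i(v)]\psi(D(v))+\frac1{2\pi}\sum_e\int_e\alpha\,\psi'(r)\,d\lambda .
\end{equation}

To evaluate the linear functional $\Phi$, take $u\ge\delta$ and repeat the count for $C(x)$ alone, with $u$ in place of $\delta$. Integrating over $x$ gives $|\{D\ge u\}|=\Phi[\pi(r-u)_+^2]$. Now $\psi(r)=\frac12\int(r-u)_+^2\,d\psi''(u)$, where the measure $d\psi''$ includes the jump of $\psi''$ at $\delta$. Hence
\begin{equation}\label{identity}
\iint NJ\,dx\,dy=\frac1{2\pi}\int|\{D\ge u\}|\,d\psi''(u)=\frac1{2\pi}\int_{\{D\ge\delta\}}f''(D-\delta)\,dx .
\end{equation}

Finally let $\varepsilon\to0$ along a sequence. The right side tends to that of (\ref{parallel}) by dominated convergence. Suppose that $d(x)\ge\delta$ and that $N(x,y)=0$ along a subsequence. A limit of the corresponding centers $c$ gives an open disc inside $\Omega$ whose closure contains $x$ and $y$. This is impossible if $|x-y|>2\rho$, or if $y$ is a point of density one of $\Omega^c$. Thus $N\to1$ for almost every pair on the left of (\ref{parallel}), and Fatou's lemma completes the proof.

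\section{Comparison with a circular step}

We now show that, among steps enclosing a given area, the circle has the greatest interaction per unit length.

\begin{lemma}\label{L2}
Let $A$ be a bounded set of area $\pi R^2>0$ and finite perimeter $2\pi p$. If $\mathrm{dist}(A,B)\ge\delta>0$, then
\begin{equation}\label{step}
I(A,B)\le\frac pR\,f_\delta(R).
\end{equation}
\end{lemma}

A bounded set of finite perimeter can be approximated, in measure and in perimeter, by polygonal sets lying in any neighborhood of it (Maggi 2012, Ch.~13). The right side of (\ref{step}) is continuous in $p$, $R$ and $\delta$. We may therefore assume that $A$ is polygonal, and we may exclude finitely many values of $\delta$. Write $g=f(R)/R$.

\subsection{Long steps}

Let $d\mathcal G$ be the invariant measure on lines. On a line with coordinates $\xi,\xi'$ one has $dx\,dy=|\xi-\xi'|\,d\xi\,d\xi'\,d\mathcal G$. The chords of $A$ have total measure $2\pi p$, and the integral of their lengths is $\pi|A|$ (Santal\'o 1976). For a chord of length $\ell$, the integral of $|\xi-\xi'|^{-2}$ over the chord and the points at least $\delta$ away from it is $2\log(1+\ell/\delta)$. Jensen's inequality gives
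\begin{equation}\label{chord}
I(A,B)\le2p\log\left(1+\frac{|A|}{2p\delta}\right).
\end{equation}
This holds for any bounded set with piecewise smooth boundary. If $p\ge\pi R/2$, the right side is at most $2p\log(1+R/\delta)$, which is at most $pg$ by (\ref{fprops}). This proves (\ref{step}) for such steps.

\subsection{Short steps}

Suppose now that $p<\pi R/2$. We use two classical inequalities for parallel curves (Sz.-Nagy 1959), in the manner of Payne and Weinberger (1961).
\begin{enumerate}
\item The boundary of the $\delta$-neighborhood of a connected polygonal set of perimeter $P$ has length at most $P+2\pi\delta$.
\item In a bounded simply connected domain with piecewise smooth boundary of length $P$, the points at distance $r$ from the boundary form a set of length at most $(P-2\pi r)_+$, for almost every $r$.
\end{enumerate}

Let $A_j$ be the components of $A$, with areas $\pi R_j^2$. Let $\Omega_j$ be the open $\delta$-neighborhood of $A_j$ with its holes filled in, and let $O_j$ be the union of those holes. Apart from finitely many $\delta$, their boundaries consist of disjoint piecewise smooth closed curves. Denote the perimeters of $\Omega_j$ and $O_j$ by $2\pi(p_j+\delta)$ and $2\pi e_j$, and put $\bar p=\sum p_j$ and $e=\sum e_j$.

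The first inequality above gives $\bar p+e\le p$. The isoperimetric and Brunn--Minkowski inequalities give $p_j\ge R_j$, so that $\bar p\ge R$ and $e\le(\pi/2-1)R$. Since $B$ avoids the $\delta$-neighborhood of each $A_j$,
\begin{equation}\label{split}
I(A,B)\le\sum_jI(A_j,\Omega_j^c)+\sum_jI(O_j,A_j).
\end{equation}

For the holes we have $|O_j|\le\pi e_j^2$ and $\pi e_j/2<R$. Applying (\ref{chord}) to $O_j$ and using (\ref{fprops}) gives
\begin{equation}\label{holes}
\sum_jI(O_j,A_j)\le2e\log(1+R/\delta)\le eg .
\end{equation}

For the first sum, note that $|\Omega_j|\le\pi(p_j+\delta)^2$ and $p_j<2R$. Among sets of given area, the integral of $J(x-y)$ over $y$ in the complement is least for the disc centered at $x$. Hence
\begin{equation}\label{far}
\int_{\Omega_j^c}J(x-y)\,dy\ge\frac1{p_j+\delta}\ge\frac1{2R+\delta}\ge\frac{f''(R)}{2\pi}.
\end{equation}
Let $d_j$ be the distance to $\Omega_j^c$. The set $Z_j=\{d_j\ge\delta\}$ contains $A_j$. Apply Lemma~\ref{L1} to $\Omega_j$, and use (\ref{far}) to subtract the contribution of $Z_j\setminus A_j$. This gives
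\begin{align*}
I(A_j,\Omega_j^c)&\le\frac1{2\pi}\int_{Z_j}\big[f''(d_j-\delta)-f''(R)\big]dx+\frac{f''(R)}{2\pi}|A_j|\\
&\le\int_0^R\big[f''(r)-f''(R)\big](p_j-r)_+\,dr+\tfrac12f''(R)R_j^2 .
\end{align*}
In the second line we used the coarea formula and the second inequality for parallel curves. The range $r>R$ was dropped because the bracket is negative there.

For $r\le R$ we have $\sum_j(p_j-r)_+\le\bar p-r$, and also $\sum_jR_j^2=R^2$. Summing and integrating, we find
\begin{equation}\label{outer}
\sum_jI(A_j,\Omega_j^c)\le f(R)+(\bar p-R)\big[f'(R)-Rf''(R)\big]\le\bar p\,g ,
\end{equation}
where (\ref{fprops}) was used once more. Together, (\ref{split}), (\ref{holes}) and (\ref{outer}) give $I(A,B)\le(\bar p+e)g\le pg$. This proves Lemma~\ref{L2}.

\section{The nucleation barrier}

Replacing $h$ by $h/\theta$ and $W(m)$ by $W(\theta m)$ reduces the inequalities below to the case $\theta=1$. For $0\le t<H=\max h$, let $A_t$ have area $\pi R(t)^2$ and perimeter $2\pi p(t)$, and put $b=R(0)$. Since $|\nabla h|\le1$, the coarea formula gives $R(s)^2-R(t)^2\ge2\int_s^tp$ for $s<t$. Thus $R'\le-p/R$ almost everywhere.

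Introduce the stretched height
\begin{equation}\label{tau}
\tau(t)=\int_0^t\frac{p(s)}{R(s)}\,ds .
\end{equation}
The isoperimetric inequality gives $\tau'\ge1$. Because $R$ is monotone, the bound on $R'$ shows that $R+\tau$ is nonincreasing. In particular $R(t)\le b-t$, and the volume $V=\int h$ is at most $\pi b^3/3$.

\subsection{Side walls of negative energy}

Apply Lemma~\ref{L1} to $\Omega=A_s$, noting that $A_{s+\delta}\subset\Omega_\delta$. Then
\[
\int_0^\infty I(A_{s+\delta},A_s^c)\,d\delta\le\frac1{2\pi}\int_{A_s}dx\int_0^{d(x)}f_\delta''(d(x)-\delta)\,d\delta .
\]
By (\ref{fpp}) below, the inner integral on the right is a finite number independent of $d(x)$. From (\ref{layers}), $Q$ is therefore bounded by a constant times $V$. Every step is an equality for a cone, so the constant is $3Q_1(0)/\pi$. Restoring $\theta$, we have
\begin{equation}\label{cone}
Q(h)\le\frac{4(2G-1)}{\pi}\,\theta V .
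\end{equation}

If $A_s$ is not a disc, it contains two points more than $2\rho$ apart. The additional pairs in (\ref{parallel}) then make the bound strict for small $\delta$. Equality in (\ref{cone}) thus requires almost every $A_s$ to be a disc, and $A_{s+\delta}$ to fill its inner parallel set. Hence equality holds only for a cone. Combining (\ref{cone}) with the bound on $V$ gives
\begin{equation}\label{area}
Q(h)\le\theta^2Q_1(0)\left(\frac{|\{h>0\}|}{\pi}\right)^{3/2}.
\end{equation}

If $\gamma\le0$, then (\ref{H}) gives $X\ge(w+\gamma)|\{h>0\}|$. Also $\Gamma$ is nondecreasing and $Q_1$ is strictly decreasing, so $k_*=0$. This proves (\ref{main}) and its equality statement for $\gamma\le0$. The same bounds show that, when $\gamma\le0\le w+\gamma$, the cone is the unique minimizer of $\En$ at every fixed volume, up to translation.

\subsection{Side walls of positive energy}

Let $\gamma>0$ and $\omega=w/\gamma\ge0$, and put $F_t(R)=2\int_0^tf_\delta(R)\,d\delta$. This function increases strictly with $t$. By (\ref{layers}) and Lemma~\ref{L2},
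\begin{equation}\label{stretch}
Q(h)\le\int_0^HF_t(R)\,\frac pR\,dt\le\int_0^TF_\tau(R)\,d\tau,\qquad T=\tau(H),
\end{equation}
where $R$ is now regarded as a function of $\tau$. By (\ref{H}) and the coarea formula,
\begin{equation}\label{z}
X(h)\ge\pi\gamma\,z(T)^2,\qquad z(\tau)^2=\omega b^2+2\int_0^\tau R\,d\tau' .
\end{equation}
In effect, the length that a step wastes by being noncircular has been spent on making a circular island taller. It remains to show that intermediate terraces do not help.

Let $Y=R+\tau$, which is nonincreasing and starts at $b$. Associate with each level the truncated cone of height $\tau$ and base radius $Y$, and define
\[
k=1-\frac\tau Y,\qquad \zeta^2=(1+\omega)Y^2-(Y-\tau)^2,\qquad q(k)=\frac{Q_1(k)}{(1+\omega-k^2)^{3/2}} .
\]
Then
\begin{equation}\label{zzeta}
z^2-\zeta^2=\omega(b^2-Y^2)+2\int_0^\tau[Y(\tau')-Y(\tau)]\,d\tau'\ge0 .
\end{equation}
Appendix~B shows that $q$ increases strictly on $(0,k_*)$ and decreases strictly on $(k_*,1)$, for some $0<k_*<1$. This is the point $k_*$ of Theorem~\ref{T1}. Write $q_*=q(k_*)$.

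Treating $\tau$ and $Y$ as independent variables, put
\[
\Delta(\tau,Y)=q_*\zeta^3-Y^3Q_1(k)=\zeta^3[q_*-q(k)]\ge0 .
\]
Since $Y^3Q_1(k)=\int_0^\tau F_t(Y-t)\,dt$, its derivative can be written in two ways:
\begin{equation}\label{dDelta}
\partial_\tau\Delta=3q_*\zeta R-F_\tau(R)=3\zeta R\,[q_*-q(k)]+\zeta^3q'(k)/Y .
\end{equation}
Define $\mathcal B=\Delta$ where $k\ge k_*$, and $\mathcal B=0$ where $k<k_*$. Both $\Delta$ and its gradient vanish at $k=k_*$, so $\mathcal B$ is continuously differentiable. It has two further properties.
\begin{enumerate}
\item It is nondecreasing in $Y$. Indeed, $\zeta$ and $k$ are nondecreasing in $Y$, and $q$ decreases beyond $k_*$.
\item It satisfies $\partial_\tau\mathcal B\le3q_*\zeta R-F_\tau(R)$. For $k\ge k_*$ this is (\ref{dDelta}). For $k<k_*$ the last expression in (\ref{dDelta}) is nonnegative.
\end{enumerate}
Because $Y(\tau)$ is nonincreasing, these properties imply
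\[
\mathcal B(T,Y(T-))-\mathcal B(0,b)\le\int_0^T\big[3q_*\zeta R-F_\tau(R)\big]d\tau .
\]
Now $\mathcal B(0,b)=q_*z(0)^3$ and $(z^3)'=3zR$. Therefore
\begin{equation}\label{final}
q_*z(T)^3-\int_0^TF_\tau(R)\,d\tau\ \ge\ \mathcal B(T,Y(T-))+3q_*\int_0^T(z-\zeta)R\,d\tau\ \ge0 .
\end{equation}
Together with (\ref{stretch}) and (\ref{z}), this gives $Q\le q_*(X/\pi\gamma)^{3/2}$, which is (\ref{main}).

Equality in (\ref{stretch}) forces $\tau(t)=t$. Then $p=R$ almost everywhere, and almost every $A_t$ is a disc up to a null set. Equality in (\ref{final}) forces $z=\zeta$, so $Y$ is constant by (\ref{zzeta}). The discs thus have radii $b-t$, and the slope bound makes them concentric. The island is a truncated cone, and its ratio must maximize $q$.

\subsection{Growth paths}

If $w<0$ or $w+\gamma\le0$, then $\Gamma(k)\le0$ for some $k\in[0,1)$. By (\ref{trunc}), truncated cones of that ratio have negative energy at every size, so $\En_*=0$.

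Otherwise, write (\ref{main}) as $Q\le C_*X^{3/2}$. Then
\begin{equation}\label{path}
\En\ge X-\kappa C_*X^{3/2}.
\end{equation}
A growth path starts at $X=0$ and ends at $X>(\kappa C_*)^{-2}$. It must therefore pass through $X_*=4/(9\kappa^2C_*^2)$, where $\En\ge X_*/3$. This value is (\ref{barrier}). Self-similar growth of the optimal truncated cone gives equality in (\ref{path}) at every size, and so attains it. Any other path that attains it has equality in (\ref{main}) when $X=X_*$, which fixes the shape and the radius $b_*$. This completes the proof of Theorem~\ref{T1}.

\section{Side walls of unrestricted slope}

The energy (\ref{SF}) allows slopes beyond the natural one, at a price. If $\beta<0$ and $\theta$ is the minimum point of $W$, then $W(m)-\gamma=(m-\theta)^2(\beta_3m-\gamma/\theta^2)$. Hence, for some $\mu>0$,
\begin{equation}\label{soft}
W(m)\ge\gamma+\mu(m-\theta)_+^2\quad\text{for all }m\ge0,\qquad\gamma=W(\theta)<0 .
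\end{equation}

\begin{theorem}\label{T2}
Assume (\ref{soft}), and admit profiles of arbitrary slope. The barrier vanishes if and only if $w+\gamma\le0$. As $\varepsilon=(w+\gamma)/(\mu\theta^2)$ decreases to zero,
\begin{equation}\label{onset}
\En_*=\big(1+o(1)\big)\,\frac{\pi^3(w+\gamma)^3}{12(2G-1)^2\kappa^2\theta^4}.
\end{equation}
\end{theorem}

Growth of a cone gives the upper bounds. For the lower bound, let $w+\gamma>0$. We remove the steep part of the profile by the Lipschitz truncation method of Acerbi and Fusco (1984). Put $u=(|\nabla h|-\theta)_+$, so that
\begin{equation}\label{Xsoft}
X\ge(w+\gamma)|\{h>0\}|+\mu\|u\|_2^2 .
\end{equation}
Fix $0<\eta<1$, and let $C$ denote constants that depend only on $\eta$.

Join two points $x,y$, a distance $\ell$ apart, by a broken line with one corner. Let the corner range over the disc of radius $\eta\ell/2$ about their midpoint. Each such line has length at most $(1+\eta)\ell$. Integrating $|\nabla h|\le\theta+u$ along it and averaging over the corner gives
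\begin{align*}
|h(x)-h(y)|&\le(1+\eta)\theta\ell+C\sum_{a\in\{x,y\}}\int_{|\xi-a|<\ell}\frac{u(\xi)}{|\xi-a|}\,d\xi\\
&\le\ell\big[(1+\eta)\theta+C\,Mu(x)+C\,Mu(y)\big],
\end{align*}
where $M$ is the Hardy--Littlewood maximal operator. Thus $h$ has Lipschitz constant $(1+2\eta)\theta$ outside the set $S$ where $Mu>\eta\theta/(2C)$. This set is bounded, and the maximal theorem gives $|S|\le C\|u\|_2^2/\theta^2$.

Let $h_1\ge0$ extend $h$ from $S^c$ to the plane with the same Lipschitz constant, and put $h_2=h-h_1$. By (\ref{Xsoft}),
\[
|\{h_1>0\}|\le|\{h>0\}|+|S|\le(1+C\varepsilon)\,\frac{X}{w+\gamma},
\]
so $Q(h_1)$ is bounded by (\ref{area}), with $(1+2\eta)\theta$ in place of $\theta$. The gradient of $h_2$ vanishes almost everywhere outside $S$, and is at most $4\theta+u$ on $S$. The Sobolev and H\"older inequalities give
\[
Q(h_2)\le C\|\nabla h_2\|_{4/3}^2\le C|S|^{1/2}\|\nabla h_2\|_2^2\le\frac C\theta\|u\|_2^3\le C\theta^2\left(\frac{\varepsilon X}{w+\gamma}\right)^{3/2}.
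\]
Since $\sqrt Q$ is a seminorm,
\[
Q(h)\le\Big[(1+2\eta)(1+C\varepsilon)^{3/4}+C\varepsilon^{3/4}\Big]^2\,\theta^2Q_1(0)\left(\frac X{\pi(w+\gamma)}\right)^{3/2}.
\]
The argument of Sec.~5.3 now gives a positive barrier for every $\varepsilon>0$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives (\ref{onset}).

\section{Summary}

We have determined when a stepped strained island of bounded slope must overcome a barrier in three dimensions, how high that barrier is, and what the critical nucleus looks like. The results hold over all shapes and growth paths. The sign of the side-wall energy, which strain controls, decides whether the nucleus is pointed or has a flat top. When the step formation energy is negative, the criterion for a barrier needs no restriction on slope. The barrier then closes as the cube of $w+\gamma$, with the coefficient given in (\ref{onset}).

The analysis is confined to the isotropic small-slope continuum energy (\ref{energy}). It does not include edge energies or corrections on the scale of a single step. For $\beta>0$ with cubic step repulsion, we have obtained only two-sided bounds under a slope restriction. The exact barrier in that case remains to be found.

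\appendix
\bigskip
\noindent{\Large\bf Appendices}

\section{Concentric circular steps}

In the plane, the Laplacian of $|z|^{-1}$ is $|z|^{-3}$ away from the origin. Two applications of the divergence theorem therefore turn $f$ into the mutual inductance integral for two circles. Its classical value (Maxwell 1873) is
\begin{equation}\label{maxwell}
f_\delta(R)=4(R+\delta)\,[\bK(k)-\bE(k)],\qquad k=\frac R{R+\delta}.
\end{equation}
Integration in $\delta$ gives $F_t(R)=2\pi R^2L(R/(R+t))$. A truncated cone of unit base radius has $Q_1(k)=\int_k^1F_{1-R}(R)\,dR$, which is the first formula in (\ref{Q1}). Integration by parts gives $Q_1(0)=\frac83\int_0^1(\bK-\bE)\,dk$. The stated value follows from $\int_0^1\bK\,dk=2G$ and $\int_0^1\bE\,dk=G+\frac12$.

The standard derivatives of $\bK$ and $\bE$ give
\[
f'=4\Big[\bK-\frac{\bE}{1+k}\Big],\qquad f''=\frac{4[2\bE-(1-k^2)\bK]}{(R+\delta)(1+k)^2}.
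\]
Landen's identity $2\bE(k)-(1-k^2)\bK(k)=(1+k)\,\bE\big(2\sqrt k/(1+k)\big)$ reduces the second formula to
\begin{equation}\label{fpp}
f_\delta''(R)=\frac{4\Lambda(v)}{2R+\delta},\qquad v=\frac\delta{2R+\delta},\qquad \Lambda(v)=\int_0^{\pi/2}\sqrt{\cos^2\phi+v^2\sin^2\phi}\;d\phi .
\end{equation}
On $[0,1]$ we have $1\le\Lambda\le\pi/2$ and $0\le\Lambda'\le\int_0^{\pi/2}\sin\phi\,d\phi=1$. Hence $f''$ is positive and decreasing, and the first inequality in (\ref{fprops}) holds.

Next, $Rf''=2(1-v)\Lambda(v)$ is nonincreasing in $v$, because $\Lambda'\le\Lambda$. It is therefore nondecreasing in $R$. The function $f-Rf'+R^2f''$ vanishes at $R=0$ and has derivative $R(Rf'')'\ge0$. This is the second inequality.

For the third, put $a_n=4^{-n}\binom{2n}n$. The series for $\bK$ and $\bE$ give
\begin{equation}\label{series}
\frac{f(R)}R=\sum_{n\ge1}\frac{4\pi n\,a_n^2}{2n-1}\,k^{2n-1}.
\end{equation}
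The sequence $4\pi n^2a_n^2/(4n-1)$ tends to $1$ by Wallis' formula. It decreases, since the ratio of consecutive terms is $1-1/(16n^3+12n^2)$. The coefficient of $k^{2n-1}$ in (\ref{series}) is thus at least $2/(2n-1)+2/(2n)$. It follows that $f/R\ge-2\log(1-k)=2\log(1+R/\delta)$.

\section{The optimal truncation}

Write
\[
U(k)=\frac{4(\bK-\bE)}{\pi k^2}=\sum_{n\ge0}u_nk^{2n},\qquad u_0=1,\qquad\frac{u_n}{u_{n-1}}=\frac{4n^2-1}{4n(n+1)} .
\]
Then $kL'=-U$ and $Q_1'=-2\pi k^2L$. Direct differentiation shows that $q'$ has the sign of $\Theta-1-\omega$, where
\[
\Theta(k)=k^2+\frac{3Q_1}{2\pi kL},\qquad\Theta'(k)=-k-\frac{3Q_1\,(L-U)}{2\pi k^2L^2}.
\]
We show that $\Theta$ decreases strictly from $+\infty$ on $(0,0.45]$, and that $\Theta<1$ on $[0.45,1)$. For every $\omega\ge0$, this gives the single change of sign used in Sec.~5.2.

Values at one point are needed. Termwise integration gives
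\begin{align*}
L(k)&=\log\frac1k+c_0-\sum_{n\ge1}\frac{u_nk^{2n}}{2n},\\
Q_1(k)&=Q_1(0)-\frac{2\pi k^3}3\Big[\log\frac1k+c_0+\frac13\Big]+2\pi\sum_{n\ge1}\frac{u_nk^{2n+3}}{2n(2n+3)} .
\end{align*}
The constant is $c_0=2\log2-\frac12-(4G-2)/\pi\approx0.35668$. It follows from the identity
\[
\frac{2(\bK-\bE)}{k^3}=\frac{\bK}k+\frac d{dk}\Big[\bK-\frac{\bK-\bE}{k^2}\Big]
\]
and the classical integral $\int_0^1(\bK-\pi/2)\,dk/k=\pi\log2-2G$.

The coefficients $u_n$ decrease, so the tails of the three series are bounded by geometric series. At $k=0.45$, the terms with $n\le4$ give each sum to within $10^{-4}$. To three decimals,
\[
U=1.087,\qquad L=1.115,\qquad Q_1=0.830,\qquad\Theta=0.992 .
\]
Since $L-U$ is decreasing, it is positive on $(0,0.45]$. Hence $\Theta'<0$ there, and clearly $\Theta(0+)=+\infty$.

For the remaining interval, put
\[
\varphi_1=2\pi kL\,(\Theta-1)=3Q_1-2\pi k(1-k^2)L,\qquad\varphi_2=L-(1-k^2)U .
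\]
Then $\varphi_1'=-2\pi\varphi_2$, and
\[
k\varphi_2'=-1+\sum_{n\ge1}\big[2nu_{n-1}-(2n+1)u_n\big]k^{2n}.
\]
Each bracket is positive, because $(2n+1)(4n^2-1)<8n^2(n+1)$. Thus $\varphi_2$ first decreases and then possibly increases. It runs from $+\infty$ at $k=0$ to $0$ at $k=1$, so it changes sign at most once. It follows that $\varphi_1$ also first decreases and then possibly increases. Since $\varphi_1(0.45)<0$ and $\varphi_1(1)=0$, it is negative on $[0.45,1)$, as required.

At $k=0.435$ the same series give $Q_1\approx0.8506$ and $\Theta\approx1.0002$. For $\omega=0$ this yields $k_*\approx0.435$ and $q_*\approx1.165$, from which the values quoted in Sec.~2 follow.

\section*{References}

\begin{list}{$-$}{\setlength{\itemsep}{0pt}}
\item E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} {\bf 86}, 125--145 (1984).
\item P.~Bella, M.~Goldman and B.~Zwicknagl, Study of island formation in epitaxially strained films on unbounded domains, {\it Arch. Rational Mech. Anal.} {\bf 218}, 163--217 (2015).
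\item K.~M.~Chen, D.~E.~Jesson, S.~J.~Pennycook, T.~Thundat and R.~J.~Warmack, Critical nuclei shapes in the stress-driven 2D-to-3D transition, {\it Phys. Rev. B} {\bf 56}, R1700--R1703 (1997).
\item I.~Daruka, J.~Tersoff and A.-L.~Barab\'asi, Shape transition in growth of strained islands, {\it Phys. Rev. Lett.} {\bf 82}, 2753--2756 (1999).
\item H.~Edelsbrunner, The union of balls and its dual shape, {\it Discrete Comput. Geom.} {\bf 13}, 415--440 (1995).
\item G.~Fan, T.~Luo and Y.~Xiang, Existence, uniqueness, and energy scaling of 2+1 dimensional continuum model for stepped epitaxial surfaces with elastic effects, arXiv:2103.09157 (2021).
\item I.~Fonseca, A.~Pratelli and B.~Zwicknagl, Shapes of epitaxially grown quantum dots, {\it Arch. Rational Mech. Anal.} {\bf 214}, 359--401 (2014).
\item R.~L.~Frank and P.~Ivanisvili, Sharp comparison between the perimeter and its fractional analogue in two dimensions, arXiv:2609.14513 (2026).
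\item M.~Goldman and B.~Zwicknagl, Scaling law and reduced models for epitaxially strained crystalline films, {\it SIAM J. Math. Anal.} {\bf 46}, 1--24 (2014).
\item X.~Lin, D.~Yang, S.~Yang, W.~Yuan and Y.~Zhang, A sharp planar fractional isoperimetric inequality, arXiv:2609.19052 (2026).
\item F.~Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press (2012).
\item J.~C.~Maxwell, {\it A Treatise on Electricity and Magnetism}, Vol.~II, Clarendon Press (1873).
\item C.~B.~Muratov and T.~Simon, A nonlocal isoperimetric problem with dipolar repulsion, {\it Commun. Math. Phys.} {\bf 372}, 1059--1115 (2019).
\item D.~Q.~Naiman and H.~P.~Wynn, Inclusion-exclusion-Bonferroni identities and inequalities for discrete tube-like problems via Euler characteristics, {\it Ann. Statist.} {\bf 20}, 43--76 (1992).
\item L.~E.~Payne and H.~F.~Weinberger, Some isoperimetric inequalities for membrane frequencies and torsional rigidity, {\it J. Math. Anal. Appl.} {\bf 2}, 210--216 (1961).
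\item A.~Ramasubramaniam and V.~B.~Shenoy, Three-dimensional simulations of self-assembly of hut-shaped Si--Ge quantum dots, {\it J. Appl. Phys.} {\bf 95}, 7813--7824 (2004).
\item A.~Rikhter and M.~M.~Fogler, Inductor coil of the highest possible $Q$, arXiv:2001.10044 (2020).
\item L.~A.~Santal\'o, {\it Integral Geometry and Geometric Probability}, Addison-Wesley (1976).
\item L.~L.~Shanahan and B.~J.~Spencer, A codimension-two free boundary problem for the equilibrium shapes of a small three-dimensional island in an epitaxially strained solid film, {\it Interfaces Free Bound.} {\bf 4}, 1--25 (2002).
\item V.~B.~Shenoy, C.~V.~Ciobanu and L.~B.~Freund, Strain induced stabilization of stepped Si and Ge surfaces near (001), {\it Appl. Phys. Lett.} {\bf 81}, 364--366 (2002).
\item V.~B.~Shenoy and L.~B.~Freund, A continuum description of the energetics and evolution of stepped surfaces in strained nanostructures, {\it J. Mech. Phys. Solids} {\bf 50}, 1817--1841 (2002); arXiv:cond-mat/0203514.
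\item P.~Sutter and M.~G.~Lagally, Nucleationless three-dimensional island formation in low-misfit heteroepitaxy, {\it Phys. Rev. Lett.} {\bf 84}, 4637--4640 (2000).
\item B.~Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, {\it Acta Sci. Math. (Szeged)} {\bf 20}, 36--47 (1959).
\item J.~Tersoff and F.~K.~LeGoues, Competing relaxation mechanisms in strained layers, {\it Phys. Rev. Lett.} {\bf 72}, 3570--3573 (1994).
\item J.~Tersoff, B.~J.~Spencer, A.~Rastelli and H.~von K\"anel, Barrierless formation and faceting of SiGe islands on Si(001), {\it Phys. Rev. Lett.} {\bf 89}, 196104 (2002).
\item J.~Tersoff and R.~M.~Tromp, Shape transition in growth of strained islands: spontaneous formation of quantum wires, {\it Phys. Rev. Lett.} {\bf 70}, 2782--2785 (1993).
\item R.~M.~Tromp, F.~M.~Ross and M.~C.~Reuter, Instability-driven SiGe island growth, {\it Phys. Rev. Lett.} {\bf 84}, 4641--4644 (2000).
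\item R.~Xiang, {\it A Layer-by-layer Growth Mechanism for Three-dimensional Island Nucleation in Strained Heteroepitaxy}, M.Phil.\ thesis, Hong Kong Polytechnic University (2008).
\end{list}

\end{document}
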